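\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\size}{size}

\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\Ub}{\overline{U}}

\title[The homology of the complexes for $K'_4$ via spinors]
{The homology of the complexes of finite Verma modules for $K'_4$ via spinors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
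We give a short proof of Bagnoli's theorem on the homology of the complexes of
finite Verma modules over the annihilation superalgebra $\mathcal A(K'_4)$.
Setting the generator of $\mathcal A(K'_4)_{-2}$ equal to $1$ reduces each
Verma module to a sum of at most four irreducible $\mathfrak{so}(4)$-modules,
and the theorem follows from a count of these summands. No spectral sequence,
duality or formula for the morphisms is needed. The same count gives the size
of the irreducible quotients.
\end{abstract}

\maketitle

\section{Introduction}

The list of finite simple conformal superalgebras, due to Fattori and Kac
\cite{FK}, is made of the current superalgebras, the series of type $W$, $S$,
$\tilde S$ and $K$, and the superalgebras $K'_4$ and $CK_6$. Their finite
irreducible modules are known: see \cite{CK} for the current superalgebras,
\cite{BKLR} for types $W$ and $S$, \cite{CK,CL,BKL} for type $K$, and
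\cite{BKL6,MZ} for $CK_6$. The case of $K'_4$ was settled by Bagnoli and
Caselli \cite{BC}. They determined the singular vectors in the finite Verma
modules over the annihilation superalgebra $\g=\mathcal A(K'_4)$, and found
that the resulting morphisms, of degree $1$, $2$ and $3$, form infinitely many
complexes, spread over four quadrants.

Bagnoli \cite[Theorem 6.1]{B} proved that these complexes are exact except at
two modules, where the homology is the trivial one-dimensional module. Her
proof adapts the method of Kac and Rudakov for $E(3,6)$ \cite{KR}. It writes
the morphisms explicitly, passes to an associated graded complex, splits this
into bicomplexes, and computes their spectral sequences case by case. One
quadrant is then reached by conformal duality, and four remaining modules are
handled with explicit cycles. The same method is applied to $CK_6$ in
\cite{B6}. The two complexes on which the centre of $\g$ acts as zero had been
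treated earlier in \cite{BKL}, by means of the de Rham complex. We know of no
other proof of the full theorem.

Our purpose is to prove the theorem by one argument that covers all the
quadrants and all the morphisms between them. Let $\Theta$ span $\g_{-2}$.
Passing to the associated graded algebra of $U(\g_{<0})$ makes the elements of
$\g_{-1}$ anticommute. We set $\Theta=1$ instead, so that $U(\g_{<0})$ becomes
a Clifford algebra, that is, a matrix algebra. There are then three steps.
\begin{enumerate}
\item At $\Theta=1$ a Verma module is described by a sum of two, three or four
irreducible $\mathfrak{so}(4)$-modules. A nonzero morphism accounts for at
least one summand, and a morphism of degree $1$ for at least two. The incoming
and the outgoing morphism together always account for all of them, so the
complexes are exact at $\Theta=1$.
\item Hence each homology space is finite-dimensional, and so $\g$ acts
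trivially on it.
\item Hence the homology is computed by the $\g_0$-invariants, and all the
complexes together contain only a four-dimensional space of invariants.
\end{enumerate}
From \cite{BC} we take the description of $\g$ and the existence of the
complexes. No result of \cite{B} is used.

The tools are classical. The use of a Clifford algebra at nonzero momentum to
analyse representations of supersymmetry goes back to Salam and Strathdee
\cite{SS}, and specialization to Clifford algebras is used by Kapranov and
Serganova \cite{KS} to study the exactness of a different complex. Step (2) is
a form of the fact that a conformal algebra acts trivially on the torsion of a
module \cite[Lemma 8.2]{DK}. What we add is the count in step (1) and its
combination with the other two steps.

Section \ref{sec:K4} fixes the notation for $\g$ and its Verma modules, and
Section \ref{sec:morphisms} lists the complexes. Section \ref{sec:spinors}
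contains the facts on spinors. The theorem is stated and proved in Section
\ref{sec:homology}. In Section \ref{sec:size} we read off the size of the
irreducible quotients, first obtained in \cite{B} from character formulas.

\section{The conformal superalgebra $K'_4$}\label{sec:K4}

We need $K'_4$ only through its annihilation superalgebra, which we describe
following \cite{BC}. Let $t$ be an even variable and $\xi_1,\dots,\xi_4$ odd
variables. For $I=i_1\cdots i_r$ put $\xi_I=\xi_{i_1}\cdots\xi_{i_r}$ and
$|I|=r$; the constant function is written $\xi_\emptyset$. The Lie
superalgebra $K(1,4)_+$ is the space $\C[t]\otimes\bigwedge(4)$ with bracket
\[
[f,g]=\Big(2f-\sum_i\xi_i\partial_if\Big)\partial_tg
-\partial_tf\Big(2g-\sum_i\xi_i\partial_ig\Big)
+(-1)^{p(f)}\sum_i\partial_if\,\partial_ig ,
\]
where $\partial_i=\partial/\partial\xi_i$ and $p$ is the parity. Then
$\g=\mathcal A(K'_4)=K(1,4)_+\oplus\C C$ is the central extension defined by
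the cocycle $\psi$ whose only nonzero values on monomials are, up to
skew-symmetry, $\psi(\xi_\emptyset,\xi_{1234})=-2$ and
$\psi(\xi_i,\partial_i\xi_{1234})=-1$.

The eigenspaces of $\ad t$ give a grading $\g=\bigoplus_{j\geq-2}\g_j$, in
which $t^k\xi_I$ has degree $2k+|I|-2$ and $C$ has degree $0$. The element
$\Theta=-\frac12\xi_\emptyset$ spans $\g_{-2}$. Since
$[\Theta,t^{k+1}\xi_I]=-(k+1)t^k\xi_I$ and $[\Theta,\xi_{1234}]=C$, we have
\begin{equation}\label{eq:theta}
[\Theta,\g_j]=\g_{j-2}\qquad\text{for all } j\geq0 .
\end{equation}

We have $\g_0=\s\oplus\C t\oplus\C C$, where
$\s=\langle\xi_{ij}\rangle\cong\mathfrak{so}(4)\cong
\mathfrak{sl}_2\oplus\mathfrak{sl}_2$. Let $L(m,n)$ be the irreducible
$\s$-module of highest weight $(m,n)$. It is self-dual, of dimension
$(m+1)(n+1)$. We put $L(m,n)=0$ if $m<0$ or $n<0$. The space
$\g_{-1}=\langle\xi_1,\dots,\xi_4\rangle$ is the vector representation
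$L(1,1)$, and its exterior powers $\Lambda^r=\bigwedge^r\g_{-1}$ are
\begin{equation}\label{eq:wedge}
\Lambda^0\cong\Lambda^4\cong L(0,0),\qquad
\Lambda^1\cong\Lambda^3\cong L(1,1),\qquad
\Lambda^2\cong L(2,0)\oplus L(0,2).
\end{equation}

Let $U=U(\g_{<0})$. In this algebra $\Theta$ is central and
\begin{equation}\label{eq:cliff}
ww'+w'w=(w,w')\,\Theta\qquad (w,w'\in\g_{-1}),
\end{equation}
where $(\xi_i,\xi_j)=2\delta_{ij}$. We grade $U=\bigoplus_{d\geq0}U_d$ by
giving $\g_{-1}$ degree $1$ and $\Theta$ degree $2$. By the
Poincar\'e--Birkhoff--Witt theorem $U$ is free of rank $16$ over $\C[\Theta]$,
and antisymmetrization gives isomorphisms of $\s$-modules
\begin{equation}\label{eq:pbw}
U_d\cong\Lambda^d\oplus\Lambda^{d-2}\oplus\Lambda^{d-4}\oplus\cdots .
\end{equation}

\begin{defi}
Let $F$ be the $\g_{\geq0}$-module $L(m,n)$ on which $t$ and $C$ act as the
scalars $\mu_t$ and $\mu_C$, and $\g_{>0}$ acts as zero. The \emph{finite
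Verma module} $M(m,n,\mu_t,\mu_C)$ is
$\Ind(F)=U(\g)\otimes_{U(\g_{\geq0})}F\cong U\otimes F$.
\end{defi}

Such a module is free of finite rank over $\C[\Theta]$; we write $\rk$ for the
rank over this ring. On the component $U_d\otimes F$ of degree $d$, the element
$t$ acts as $\mu_t-d$ and $C$ acts as $\mu_C$. In particular $\Ind(F)$ is a
completely reducible $\g_0$-module. A vector is \emph{singular} if it is killed
by $\g_{>0}$, and a homogeneous singular vector is \emph{nontrivial} if it is
nonzero and has positive degree.

\section{The morphisms}\label{sec:morphisms}

By a morphism we mean a linear map commuting with the action of $\g$. A nonzero
morphism $\Ind(F)\to\Ind(F')$ commutes with $t$, so it sends $1\otimes F$ into
$U_d\otimes F'$ for a single $d$, called its \emph{degree}. For integers
$m,n\geq0$, the modules with coordinates $(m,n)$ in the four quadrants are
\begin{align*}
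M_A(m,n)&=M\big(m,n,-\tfrac{m+n}{2},\tfrac{m-n}{2}\big),\\
M_B(m,n)&=M\big(m,n,1+\tfrac{m-n}{2},-1-\tfrac{m+n}{2}\big),\\
M_C(m,n)&=M\big(m,n,2+\tfrac{m+n}{2},\tfrac{n-m}{2}\big),\\
M_D(m,n)&=M\big(m,n,1+\tfrac{n-m}{2},1+\tfrac{m+n}{2}\big).
\end{align*}
Each of them occurs exactly once in the following sequences, which are those
drawn in \cite[Figure 1]{B}:
\begin{gather}
\cdots\to M_A(2,2)\to M_A(1,1)\to M_A(0,0)\to0,\label{eq:cA}\\
0\to M_C(0,0)\to M_C(1,1)\to M_C(2,2)\to\cdots,\label{eq:cC}\\
\cdots\to M_A(2,1)\to M_A(1,0)\xrightarrow{\,3\,}M_C(0,1)\to M_C(1,2)\to\cdots,
\label{eq:c1}
\end{gather}
for every $k\geq2$ the sequence
\begin{multline}\label{eq:ck}
\cdots\to M_A(k+1,1)\to M_A(k,0)\xrightarrow{\,2\,}M_D(k-2,0)\to M_D(k-3,1)
\to\cdots\\
\cdots\to M_D(0,k-2)\xrightarrow{\,2\,}M_C(0,k)\to M_C(1,k+1)\to\cdots,
\end{multline}
and the sequences obtained from \eqref{eq:c1} and \eqref{eq:ck} by exchanging
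the two coordinates and replacing $D$ with $B$. (For $k=2$ the part of
\eqref{eq:ck} in quadrant $D$ is the single module $M_D(0,0)$.) The
classification of singular vectors contains the following statement.

\begin{thm}[\cite{BC}]\label{thm:BC}
Every arrow between two Verma modules in these sequences is realized by a
nonzero morphism. Its degree is the number written above the arrow, and is $1$
if there is no number. The target of the arrow contains, up to a scalar, exactly
one nontrivial highest weight singular vector, namely the image of the
generating highest weight vector of the source.
\end{thm}

The sequences are therefore complexes: a nonzero composite of two consecutive
arrows would produce in its target a second such vector, of larger degree.

\begin{rem}\label{rem:shape}
Let $M=M_X(m,n)$, and let
\begin{equation}\label{eq:three}
M'\xrightarrow{\ \alpha\ }M\xrightarrow{\ \beta\ }M''
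\end{equation}
be the part of its complex centred at $M$. The list above shows that there are
four possibilities:
\begin{enumerate}
\item[(a)] $m,n>0$, and both $\alpha$ and $\beta$ have degree $1$;
\item[(b)] exactly one of $m,n$ is zero, one of $\alpha,\beta$ has degree $1$,
and the other has degree $2$ or $3$;
\item[(c)] $m=n=0$, $X\in\{B,D\}$, and both $\alpha$ and $\beta$ have
degree $2$;
\item[(d)] $m=n=0$, $X\in\{A,C\}$, one of $\alpha,\beta$ has degree $1$, and
the other is zero.
\end{enumerate}
\end{rem}

\section{Preliminaries on spinors}\label{sec:spinors}

Let $\Ub=U/(\Theta-1)U$, where $1$ is the unit of $U$. By \eqref{eq:cliff}
this is the Clifford algebra of a nondegenerate form on a complex space of
dimension $4$, so it is isomorphic to the algebra of $4\times4$ matrices
\cite[Lecture 20]{FH}. We recall the construction of its spinor module. Put
\[
S^+=L(1,0),\qquad S^-=L(0,1),\qquad S=S^+\oplus S^- .
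\]

\begin{lem}\label{lem:spinor}
The space $S$ is a right $\Ub$-module, and hence a right $U$-module, with the
following properties:
\begin{enumerate}
\item[(i)] $\Ub\cong S^{\oplus4}$ as right modules; in particular $\Ub$ acts
faithfully on $S$;
\item[(ii)] $x.(su)=(x.s)u+s[x,u]$ for all $x\in\s$, $s\in S$, $u\in U$;
\item[(iii)] $0\neq S^\pm w\subseteq S^\mp$ for every nonzero $w\in\g_{-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix invariant symplectic forms $\langle\ ,\ \rangle$ on the planes $S^\pm$. An
invariant bilinear form on $L(1,1)$ is unique up to a scalar, so we can identify
the $\s$-modules $\g_{-1}$ and $S^+\otimes S^-$ in such a way that
$(a\otimes b,a'\otimes b')=-\langle a,a'\rangle\langle b,b'\rangle$. Define
\[
s\,(a\otimes b)=\langle s,a\rangle\,b\quad(s\in S^+),\qquad
s\,(a\otimes b)=\langle s,b\rangle\,a\quad(s\in S^-).
\]
For $w=a\otimes b$, $w'=a'\otimes b'$ and $s\in S^+$ we get
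\[
(sw)w'+(sw')w
=\langle b,b'\rangle\big(\langle s,a\rangle a'-\langle s,a'\rangle a\big)
=-\langle a,a'\rangle\langle b,b'\rangle\,s=(w,w')\,s,
\]
and symmetrically for $s\in S^-$. Thus $S$ is a right $\Ub$-module. It has
dimension $4$, so it is the simple module of the matrix algebra $\Ub$, and (i)
follows. The defining formulas are $\s$-invariant, which gives (ii) for
$u\in\g_{-1}$ and hence for all $u$. They also identify $S^+\otimes S^-$ with
$\Hom(S^+,S^-)$ and with $\Hom(S^-,S^+)$, which gives (iii).
\end{proof}

\begin{defi}
For a $\g$-module $M$ and a morphism $\nabla$ we put
\[
\sigma(M)=S\otimes_UM,\qquad \sigma(\nabla)=\mathrm{id}_S\otimes\nabla .
\]
\end{defi}

By Lemma \ref{lem:spinor}(ii), the rule
$x.(s\otimes v)=x.s\otimes v+s\otimes x.v$ is well defined on $\sigma(M)$. Thus
$\sigma$ is a linear functor from $\g$-modules to $\s$-modules. By Lemma
\ref{lem:spinor}(i) there is an isomorphism of vector spaces, natural in $M$,
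\begin{equation}\label{eq:fibre}
M/(\Theta-1)M=\Ub\otimes_UM\cong\sigma(M)^{\oplus4}.
\end{equation}
For a finite Verma module we have $\sigma(\Ind(F))=S\otimes F$. If
$F\cong L(m,n)$ as an $\s$-module, the Clebsch--Gordan formula gives
\begin{equation}\label{eq:CG}
\sigma(\Ind(F))\cong L(m+1,n)\oplus L(m-1,n)\oplus L(m,n+1)\oplus L(m,n-1).
\end{equation}

We write $\ell(V)$ for the length of a finite-dimensional $\s$-module $V$, that
is, the number of its irreducible summands.

\begin{lem}\label{lem:length}
Let $\nabla:\Ind(F)\to\Ind(F')$ be a nonzero morphism of degree $d$ between
finite Verma modules. Then $\ell(\Ima\sigma(\nabla))\geq1$. If $d=1$, then
$\ell(\Ima\sigma(\nabla))\geq2$.
\end{lem}

\begin{proof}
Choose $v\in F$ with $\nabla(1\otimes v)\neq0$. Write
$\nabla(1\otimes v)=\sum_iu_i\otimes v_i$, where the $v_i\in F'$ are linearly
independent, $u_i\in U_d$ and $u_1\neq0$. Then
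\[
\sigma(\nabla)(s\otimes v)=\sum_isu_i\otimes v_i\qquad(s\in S),
\]
and this is nonzero whenever $su_1\neq0$. Since $U$ is free over $\C[\Theta]$, a
nonzero multiple of $\Theta-1$ has at least two nonzero homogeneous components.
Hence $u_1$ is nonzero in $\Ub$, and $Su_1\neq0$ by Lemma \ref{lem:spinor}(i).
This proves the first claim.

If $d=1$, all the $u_i$ lie in $\g_{-1}$. Take $s$ first in $S^+$ and then in
$S^-$. By Lemma \ref{lem:spinor}(iii), $\Ima\sigma(\nabla)$ has nonzero
intersection with both $S^-\otimes F'$ and $S^+\otimes F'$. These are
complementary $\s$-submodules of $S\otimes F'$, so $\Ima\sigma(\nabla)$ has
length at least $2$.
\end{proof}

\section{Homology}\label{sec:homology}

We can now prove the main result, which is \cite[Theorem 6.1]{B}.

\begin{thm}\label{thm:main}
The complexes of Section \ref{sec:morphisms} have zero homology at every module
other than $M_A(0,0)=M(0,0,0,0)$ and $M_C(1,1)=M(1,1,3,0)$. At each of these two
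modules the homology is the trivial one-dimensional $\g$-module.
\end{thm}

Throughout the section $M=M_X(m,n)$, the maps $\alpha$ and $\beta$ are as in
\eqref{eq:three}, and $H=\Ker\beta/\Ima\alpha$.

\subsection{Homology of the complexes $\sigma(M_X)$}

\begin{prop}\label{prop:count}
We have $\Ima\sigma(\alpha)=\Ker\sigma(\beta)$.
\end{prop}

\begin{proof}
In the cases (a), (b), (c), (d) of Remark \ref{rem:shape}, formula \eqref{eq:CG}
shows that $\ell(\sigma(M))$ is respectively
\[
4,\qquad 3,\qquad 2,\qquad 2,
\]
while Lemma \ref{lem:length} shows that
$\ell(\Ima\sigma(\alpha))+\ell(\Ima\sigma(\beta))$ is respectively at least
\[
2+2,\qquad 2+1,\qquad 1+1,\qquad 2+0 .
\]
So in every case
\[
\ell(\Ima\sigma(\alpha))\geq\ell(\sigma(M))-\ell(\Ima\sigma(\beta))
=\ell(\Ker\sigma(\beta)).
\]
Since $\beta\alpha=0$, we also have
$\Ima\sigma(\alpha)\subseteq\Ker\sigma(\beta)$, and equality follows.
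\end{proof}

\subsection{Homology of the complexes $M_X$}

\begin{prop}\label{prop:finite}
The space $H$ is finite-dimensional, and
$\rk\Ima\beta=4\dim\Ima\sigma(\beta)$.
\end{prop}

\begin{proof}
The maps $\alpha$ and $\beta$ are given by matrices over $\C[\Theta]$. The rank
of such a matrix is at least the rank of its value at $\Theta=1$. By
\eqref{eq:fibre}, these values have ranks $4\dim\Ima\sigma(\alpha)$ and
$4\dim\Ima\sigma(\beta)$, and $\rk M=4\dim\sigma(M)$. Using Proposition
\ref{prop:count} we obtain
\begin{align*}
\rk M-\rk H&=\rk\Ima\alpha+\rk\Ima\beta\\
&\geq4\dim\Ima\sigma(\alpha)+4\dim\Ima\sigma(\beta)=4\dim\sigma(M)=\rk M .
\end{align*}
Hence $\rk H=0$, and neither matrix drops rank at $\Theta=1$. A finitely
generated $\C[\Theta]$-module of rank zero is finite-dimensional.
\end{proof}

\begin{lem}\label{lem:trivial}
The superalgebra $\g$ acts as zero on every finite-dimensional $\g$-module $V$.
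\end{lem}

\begin{proof}
The image of $\g_j$ in $\End(V)$ lies in the eigenspace of $\ad t$ with
eigenvalue $j$. There are only finitely many eigenvalues, so $\g_j$ acts as zero
for all large $j$. By \eqref{eq:theta}, if $\g_j$ acts as zero then so does
$\g_{j-2}$. The claim follows by descending induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:finite} and Lemma \ref{lem:trivial}, $\g$ acts as zero
on $H$. In particular $H=H^{\g_0}$. Finite Verma modules are completely
reducible over $\g_0$, so taking $\g_0$-invariants commutes with taking
homology. Thus $H$ is the homology of the subcomplex of $\g_0$-invariants.

A nonzero invariant in $M(m,n,\mu_t,\mu_C)$ is killed by $C$ and by $t$, so
$\mu_C=0$ and the invariant has degree $\mu_t$. The condition $\mu_C=0$ leaves
only the modules $M_A(m,m)$ and $M_C(m,m)$, that is, the complexes \eqref{eq:cA}
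and \eqref{eq:cC}. All the other complexes are therefore exact.

In $M_A(m,m)$ we have $\mu_t=-m$, and degrees are nonnegative. So the only
invariants in \eqref{eq:cA} form the line $1\otimes F$ in $M_A(0,0)$. Hence the
homology of \eqref{eq:cA} is $\C$ at $M_A(0,0)$ and zero elsewhere.

In $M_C(m,m)$ we have $\mu_t=m+2$. The invariants form the space
$(U_{m+2}\otimes L(m,m))^{\s}$, whose dimension is the multiplicity of $L(m,m)$
in $U_{m+2}$. By \eqref{eq:wedge} and \eqref{eq:pbw},
\[
U_2\cong L(0,0)\oplus L(2,0)\oplus L(0,2),\qquad U_3\cong L(1,1)\oplus L(1,1),
\]
and $L(m,m)$ does not occur in $U$ when $m\geq2$. So the invariants in
\eqref{eq:cC} form a complex
\[
0\longrightarrow\C\,(\Theta\otimes v)\xrightarrow{\ \nabla\ }\C^2
\longrightarrow0,
\]
where $1\otimes v$ generates $M_C(0,0)$ and $\C^2\subset M_C(1,1)$. We have
$\nabla(\Theta\otimes v)=\Theta\,\nabla(1\otimes v)\neq0$, because $\nabla\neq0$
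and $M_C(1,1)$ is free over $\C[\Theta]$. Hence the homology of \eqref{eq:cC} is
$\C$ at $M_C(1,1)$ and zero elsewhere.
\end{proof}

\section{Size}\label{sec:size}

Let $I_X(m,n)$ be the unique irreducible quotient of $M_X(m,n)$. As in
\cite{KR,B}, the \emph{size} of a $\C[\Theta]$-module is one quarter of its
rank. The count of Section \ref{sec:homology} also recovers
\cite[Proposition 7.1]{B}.

\begin{prop}\label{prop:size}
For all $m,n\geq0$,
\begin{align*}
\size I_A(m,n)&=2mn+m+n, & \size I_B(m,n)&=2mn+m+3n+2,\\
\size I_C(m,n)&=2mn+3m+3n+4, & \size I_D(m,n)&=2mn+3m+n+2.
\end{align*}
\end{prop}

\begin{proof}
The module $I_A(0,0)$ is one-dimensional by Theorem \ref{thm:main}, so it has
size $0$. For any other $M=M_X(m,n)$ the map $\beta$ in \eqref{eq:three} is
nonzero, and we claim that $\Ima\beta$ is irreducible. A nonzero submodule
$N\subseteq\Ima\beta$ is graded by the eigenvalues of $t$. Its component of
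lowest degree has positive degree and is killed by $\g_{>0}$, so it contains a
nontrivial highest weight singular vector. By Theorem \ref{thm:BC} this vector
generates $\Ima\beta$, which proves the claim. Thus $I_X(m,n)\cong\Ima\beta$,
and its size is $\dim\Ima\sigma(\beta)$ by Proposition \ref{prop:finite}.

For any arrow $\nabla$, the module $\Ima\sigma(\nabla)$ is a sum of summands
common to the decompositions \eqref{eq:CG} of the source and of the target, each
taken at most once. There are exactly two common summands if $\nabla$ has degree
$1$, and exactly one if it has degree $2$. In these cases they all occur, by
Lemma \ref{lem:length}. We apply this to $\beta$ when $X=B,C,D$. When $X=A$ we
apply it to $\alpha$ and use
$\Ima\sigma(\beta)\cong\sigma(M)/\Ima\sigma(\alpha)$. The result is
\[
\Ima\sigma(\beta)\cong
\begin{cases}
L(m-1,n)\oplus L(m,n-1)&\text{if }X=A,\\
L(m+1,n)\oplus L(m,n-1)&\text{if }X=B,\\
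L(m+1,n)\oplus L(m,n+1)&\text{if }X=C,\\
L(m-1,n)\oplus L(m,n+1)&\text{if }X=D.
\end{cases}
\]
Taking dimensions gives the four formulas.
\end{proof}

\end{document}
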